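\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rank}{\mathrm{rank}}

\title{Non-algebraic Finite Groups of Symplectomorphisms of Smooth Hypersurfaces}
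\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automorphism groups of smooth cubic fourfolds, quintic threefolds and several other kinds of hypersurfaces have been classified. Smooth hypersurfaces of given dimension and degree share one underlying symplectic manifold, and all their automorphism groups act on it. We prove that this manifold can have further finite symmetry groups. For example, a group of order $48$ acts by symplectomorphisms on the quintic threefold but is contained in the automorphism group of no smooth quintic threefold. Such groups exist for cubics of every dimension at least $7$, and for each degree at least $3$ in all large dimensions. Among the pairs $(n,d)$ with dimension $n\geq3$ and degree $d\geq3$, all but at most six admit a finite symplectic action that is not even topologically conjugate to an algebraic one. The actions are obtained by smoothing singular hypersurfaces that have no equivariant algebraic smoothing.
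\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item Throughout, $d\geq3$ is the degree of a hypersurface, $n$ is its complex dimension, and $m=d-1$.
\item The cyclic group of order $r$ is $C_r$, and $\mu_r\subset\CC^\times$ is its realization by roots of unity. A split extension of $B$ by a normal subgroup $A$ is written $A:B$.
\item The character group of a finite abelian group $A$ is $\widehat A$.
\item The space of lines in a complex vector space $V$ is $\PP(V)$. A form $f$ on $V$ defines $X_f\subset\PP(V)$, and $\Aut(f)=\{g\in\GL(V)\mid f\circ g=f\}$.
\item The differential of $f$ at $v\in V$ is $Df_v\in V^*$, and $\Sing(f)=\{[v]\mid Df_v=0\}$. The form $f$ is \emph{nonsingular} if $\Sing(f)=\varnothing$.
\item A smooth section of $\calO(d)$ is identified with a smooth function $s$ on $V\setminus\{0\}$ such that $s(\lambda v)=\lambda^ds(v)$ for all $\lambda\in\CC^\times$.
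\item The word \emph{symplectic} refers to the Fubini--Study form $\omega$. It does not mean ``trivial on $H^{3,1}$'', as it does in the literature on cubic fourfolds.
\end{enumerate}

\section{Introduction}

Which finite groups act on a smooth hypersurface of dimension $n$ and degree $d$? For actions by automorphisms, the answer is due to Oguiso--Yu for quintic threefolds \cite{OY19}, Wei--Yu for cubic threefolds \cite{WY20}, Yang--Yu--Zhu for cubic fourfolds and fivefolds \cite{YYZ24}, and Zhu for quartic threefolds \cite{Zhu26}. For cubic fourfolds, the period map turns the question into one about isometries of the middle cohomology lattice. This method was developed by Laza--Zheng \cite{LZ22} and Fu--Zheng \cite{FZ26}, and the classification of the full automorphism groups was finished by Fu--Wang--Zheng \cite{FWZ26}.

The lattice description involves no equations. It suggests that these lists might be determined by the underlying manifold. By Moser's theorem \cite{Mos65}, all smooth hypersurfaces of degree $d$ in $\PP^{n+1}$ are symplectomorphic. We denote the resulting symplectic manifold by $X_{n,d}$. A finite group of projective transformations is unitary in suitable coordinates, so every group in the above lists acts symplectically on $X_{n,d}$. The converse is a realization problem of Nielsen type: does every finite group of symplectomorphisms of $X_{n,d}$ come from automorphisms of a smooth hypersurface?

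Problems of this kind have been studied mainly in real dimension four. Chen--Kwasik showed that a K3 surface has no nontrivial finite symplectic action that is trivial on homology, in agreement with the holomorphic case \cite{CK07}. Farb--Looijenga compared several realization problems for K3 surfaces \cite{FL21}. In the other direction, Lindsay--Zhang found a symplectic involution of an irrational ruled surface that is not smoothly equivalent to a holomorphic one \cite[Corollary~1.4]{LiZ24}. We know of no earlier answer for hypersurfaces with $n,d\geq3$.

For a prime $k$ not dividing $d(d-1)$, put
\[
G_{d,k}=\{t\in\mu_{d-1}^k\mid t_1\cdots t_k=1\}:C_k\ \cong\ C_{d-1}^{k-1}:C_k,
\]
where $C_k$ permutes the coordinates cyclically. Our main result says that the converse fails already for abstract groups.

\begin{thm}\label{thm:main}
Let $d\geq3$, let $k$ be a prime not dividing $d(d-1)$, and let $\ell$ be a prime dividing $d$. Let $n=2k-3+j$ with $j\geq0$. Then $G_{d,k}\times C_\ell^j$ acts faithfully by symplectomorphisms on $X_{n,d}$. It is not isomorphic to a subgroup of $\Aut(X)$ for any smooth hypersurface $X$ of dimension $n$ and degree $d$.
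\end{thm}

The theorem applies to $C_4^2:C_3$ on the quintic threefold, and to $C_2^4:C_5$ on the cubic sevenfold. For cubics, the actions preserve no complex structure compatible with $\omega$; see Corollary~\ref{cor:cubic}.

A larger range of $(n,d)$ is reached by comparing actions instead of groups. We call an action on $X_{n,d}$ \emph{algebraic} if some homeomorphism onto a smooth hypersurface of dimension $n$ and degree $d$ conjugates it to an action by automorphisms. Otherwise we call it \emph{exotic}.

\begin{thm}\label{thm:abelian}
Let $n,d\geq3$.
\begin{enumerate}
\item The manifold $X_{n,d}$ has an exotic symplectic action of a finite abelian group, except possibly when $d=3$ and $n\leq6$, or $d=4$ and $n\leq4$.
\item If $d\geq8$ is even and $n\geq5$, the group can be chosen cyclic.
\end{enumerate}
\end{thm}

We do not settle the six excluded cases. In particular, it remains open whether the classification in \cite{FZ26,FWZ26} accounts for all finite groups of symplectomorphisms of the cubic fourfold.

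The proofs start from a hypersurface with isolated singularities and a finite group of symmetries. The examples are arranged so that every invariant form of degree $d$ vanishes on a linear subspace too large to lie in a smooth hypersurface, while each singular point has an equivariant local smoothing. The local smoothings can be glued by a cut-off function, and the result is symplectically isotopic to a smooth complex hypersurface. The idea that symplectic smoothing is local, whereas complex smoothing has global obstructions \cite{Fri86}, is taken from Smith--Thomas--Yau \cite[\S2]{STY02}. We represent the smoothing as the zero set of a nearly holomorphic section, in the manner of Donaldson \cite{Don96}. The new ingredients are the examples, in which a complex smoothing exists but is obstructed equivariantly, and the proofs that no other algebraic model is possible.

Section~2 collects facts on forms, liftings and fixed points. Section~3 sets up the equivariant smoothing. Section~4 constructs the singular hypersurfaces. Section~5 rules out algebraic models. Section~6 deduces the two theorems and lists the examples of small degree.

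\section{Preliminaries}

\subsection{Nonsingular Forms}

The following restrictions are standard. Variants of them underlie the classifications in \cite{OY19,WY20,YYZ24}.

\begin{lem}\label{lem:forms}
Let $f$ be a nonsingular form of degree $d$ on $W$, and let $E\subset W$ be a subspace.
\begin{enumerate}
\item If $g\in\Aut(f)$ and $gw=\lambda w$, then $Df_w\circ g=\lambda^{-m}Df_w$.
\item The functionals $Df_w$ with $w\in E$ span a space of dimension at least $\dim E$.
\item If $f|_E=0$, then $2\dim E\leq\dim W$.
\item If $A\subset\Aut(f)$ is a finite subgroup, then $f|_{W^A}$ is nonsingular.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating $f\circ g=f$ gives $Df_{gw}\circ g=Df_w$, and (1) follows by homogeneity. If (2) failed, the map $w\mapsto Df_w$ on $E$ would be given by fewer than $\dim E$ forms of positive degree. It would then have a nontrivial zero. In (3), the span considered in (2) annihilates $E$. For (4), take a nonzero $w\in W^A$. By (1), the nonzero functional $Df_w$ is $A$-invariant, so it does not vanish on $W^A$.
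\end{proof}

\subsection{Liftings and Elementary Abelian Groups}

Let $X=X_f\subset\PP(W)$ be smooth with $n\geq3$. By Matsumura--Monsky \cite{MM64}, there is a central extension of finite groups
\begin{equation}\label{eq:extension}
1\longrightarrow\mu_d\longrightarrow\Aut(f)\longrightarrow\Aut(X)\longrightarrow1.
\end{equation}
By the Schur--Zassenhaus theorem, a subgroup of $\Aut(X)$ of order prime to $d$ lifts uniquely to a subgroup of $\Aut(f)$. We always use this lifting. More general lifting criteria are given in \cite{XZ26}.

Suppose that such a subgroup $A$ is abelian, and write $W=\bigoplus_{\chi\in\widehat A}W_\chi$. If $\chi\neq1$, then $\chi^d\neq1$, so $f$ vanishes on $W_\chi$. Hence
\begin{equation}\label{eq:fixed}
X^A=\bigl(X\cap\PP(W^A)\bigr)\sqcup\bigsqcup_{\chi\neq1}\PP(W_\chi).
\end{equation}
By Lemma~\ref{lem:forms}(4), the first term is a smooth hypersurface of degree $d$ in $\PP(W^A)$. It is empty when $\dim W^A\leq1$. Formula \eqref{eq:fixed} also holds for the zero set of any $A$-invariant smooth section of $\calO(d)$.

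\begin{lem}\label{lem:rank}
An elementary abelian $\ell$-subgroup $H$ of $\PGL(E)$ has rank at most $\dim E$.
\end{lem}

\begin{proof}
Commutators of lifts define an alternating pairing $H\times H\to\mu_\ell$. Let $R$ be its radical, and write $|H/R|=\ell^{2a}$. The lifts of elements of $R$ decompose $E$ into, say, $b$ common eigenspaces. Thus $R$ lies in a torus of dimension $b-1$. Each of these eigenspaces carries a projective representation of $H/R$ with nondegenerate commutator pairing, and so has dimension at least $\ell^a$. Therefore
\[
\rank(H)\leq2a+b-1\leq\ell^ab\leq\dim E.\qedhere
\]
\end{proof}

\subsection{Weights at Fixed Points}

Let a finite abelian group $A$ act linearly on $V$. The \emph{weight} $\wt(p)\in\widehat A$ of a fixed point $p\in\PP(V)$ is the character of $A$ on the corresponding line. Up to a shift and a sign, the weights are topological invariants.

\begin{lem}\label{lem:weights}
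Let $V$ and $W$ be representations of $A$. Let $M\subset\PP(V)$ and $X\subset\PP(W)$ be invariant submanifolds, each isotopic to a smooth hypersurface of dimension $n\geq3$. For every equivariant homeomorphism $\varphi:M\to X$, there exist $\psi\in\widehat A$ and $\delta\in\{1,-1\}$ such that
\[
\wt(\varphi(p))=\psi\cdot\wt(p)^\delta\qquad\text{for all }p\in M^A.
\]
\end{lem}

\begin{proof}
By the Lefschetz hyperplane theorem, $H^1(M,\ZZ)=0$, and $H^2(M,\ZZ)$ is freely generated by $c_1(\calO(-1))$. The same is true for $X$. The spectral sequence of the Borel construction gives an exact sequence
\[
\widehat A=H^2(BA,\ZZ)\longrightarrow H^2_A(M,\ZZ)\longrightarrow H^2(M,\ZZ).
\]
Let $c_M$ and $c_X$ be the equivariant first Chern classes of $\calO(-1)$. For a suitable sign $\delta$, the class $\varphi^*c_X-\delta c_M$ vanishes in $H^2(M,\ZZ)$. It therefore comes from some $\psi\in\widehat A$. Restriction to $p$ gives the formula.
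\end{proof}

\section{Symplectic Hypersurfaces with Group Actions}

In this section $V$ is a Hermitian vector space of dimension $n+2\geq2$. The product $\langle x,v\rangle$ is linear in $x$.

\subsection{Smoothing by Non-holomorphic Sections}

\begin{lem}\label{lem:smoothing}
Let $f$ be a form of degree $d$ on $V$ with $\Sing(f)$ finite. Let $s$ be a smooth section of $\calO(d)$ that is holomorphic and nowhere zero near $\Sing(f)$. Let $s'$ be a form of degree $d$ with no zero on $\Sing(f)$. Then the following hold for all small $\varepsilon>0$.
\begin{enumerate}
\item The zero set $M$ of $f+\varepsilon s$ is a symplectic submanifold of $\PP(V)$, and $X_{f+\varepsilon s'}$ is smooth.
\item The submanifolds $M$ and $X_{f+\varepsilon s'}$ are isotopic and symplectomorphic.
\item If a finite unitary group fixes $f$, $s$ and $s'$, then the symplectomorphism can be chosen equivariant.
\end{enumerate}
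\end{lem}

\begin{proof}
Only finitely many $\tau\in\CC$ have the property that $(1-\tau)s+\tau s'$ vanishes somewhere on $\Sing(f)$, and neither $0$ nor $1$ is among them. A smooth path from $0$ to $1$ avoiding these values gives a family of sections $s_u$, $u\in[0,1]$, with $s_0=s$ and $s_1=s'$. Let $M_u$ be the zero set of $f+\varepsilon s_u$.

Choose disjoint closed balls $B_p$ around the points $p\in\Sing(f)$, and trivialize $\calO(d)$ holomorphically on them. If the balls are small, every $s_u$ is holomorphic and nowhere zero on them. After shrinking them further, there are constants $C>0$ and $0<\theta<1$ such that
\[
|s_u|\leq C,\qquad|\nabla s_u|\leq C|s_u|,\qquad|f|^\theta\leq C|\nabla f|
\]
on each $B_p$, for all $u$. The first two bounds follow from compactness. The third is the {\L}ojasiewicz gradient inequality \cite{Loj65}, which holds near any zero of a holomorphic function. At a point of $M_u\cap B_p$ we have $|f|=\varepsilon|s_u|$, so $0<|f|\leq C\varepsilon$. Hence
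\[
|\nabla(f+\varepsilon s_u)|\geq C^{-1}|f|^\theta-C|f|>0
\]
once $\varepsilon$ is small, uniformly in $u$. Thus $M_u$ is a smooth complex hypersurface inside the balls.

The complement of the interiors of the balls is compact. On it, $f$ vanishes transversally along a complex submanifold. Vanishing transversally along a symplectic submanifold is a $C^1$-open condition, so it also holds there for every $f+\varepsilon s_u$ with $\varepsilon$ small. This proves (1), and shows that the $M_u$ form a smooth family of compact symplectic submanifolds.

By Ehresmann's theorem, there is an isotopy of embeddings $\iota_u:M\to\PP(V)$ with images $M_u$. The symplectic forms $\iota_u^*\omega$ are cohomologous, so Moser's theorem \cite{Mos65} gives (2). In (3), all $s_u$ are invariant. The vector field in Ehresmann's argument and the primitives in Moser's argument can then be averaged over the group.
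\end{proof}

\subsection{Admissible Pairs}

From now on, $n\geq3$.

\begin{defn}\label{def:admissible}
Let $\Gamma$ be a finite group of unitary transformations of $V$ containing no scalar other than the identity. Let $f$ be a $\Gamma$-invariant form of degree $d$. The pair $(\Gamma,f)$ is \emph{admissible} if
\begin{enumerate}
\item $\Sing(f)$ is finite;
\item whenever $\gamma\in\Gamma$, $[v]\in\Sing(f)$ and $\gamma v=\lambda v$, one has $\lambda=1$.
\end{enumerate}
\end{defn}

Let $(\Gamma,f)$ be admissible. By condition (2), there is a $\Gamma$-stable set $\calV$ of unit vectors that contains exactly one vector above each point of $\Sing(f)$. Put
\begin{equation}\label{eq:section}
s(x)=\sum_{v\in\calV}\rho\left(\frac{|\langle x,v\rangle|^2}{|x|^2}\right)\langle x,v\rangle^d.
\end{equation}
Here $\rho:[0,1]\to[0,1]$ is smooth and equal to $1$ near $1$. Its support is so close to $1$ that the summands have disjoint supports. The section $s$ is $\Gamma$-invariant, and it is holomorphic and nowhere zero near $\Sing(f)$. For small $\varepsilon>0$, we set
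\[
M(\Gamma,f)=\{f+\varepsilon s=0\}\subset\PP(V).
\]

\begin{prop}\label{prop:action}
Let $(\Gamma,f)$ be admissible. Then $M(\Gamma,f)$ is symplectomorphic to $X_{n,d}$, and $\Gamma$ acts on it faithfully by symplectomorphisms.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smoothing}, only faithfulness remains to be checked. Suppose that $\gamma\neq1$ fixes $M(\Gamma,f)$ pointwise. Since $\gamma$ is not scalar and $M(\Gamma,f)$ is connected, this manifold lies in a hyperplane. Being closed of real dimension $2n$, it equals the hyperplane. This is impossible because its homology class has degree $d$.
\end{proof}

\begin{rmk}\label{rmk:independent}
Suppose that $\Sing(f)$ imposes independent conditions on forms of degree $d$. Then some form takes the value $1$ on all of $\calV$, and so does its average over $\Gamma$. By Lemma~\ref{lem:smoothing}(3), the action on $M(\Gamma,f)$ is algebraic. Exotic actions can therefore arise only from singular points in special position.
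\end{rmk}

\subsection{Suspension}

For $j\geq1$, put
\[
V^+=V\oplus\CC^j,\qquad f^+=f+z_1^d+\cdots+z_j^d.
\]
The group $\mu_d^j$ acts diagonally on $\CC^j$ and trivially on $V$. We let $\Gamma$ act trivially on $\CC^j$.

\begin{lem}\label{lem:suspension}
Let $(\Gamma,f)$ be admissible.
\begin{enumerate}
\item For every subgroup $H\subset\mu_d^j$, the pair $(\Gamma\times H,f^+)$ is admissible.
\item Let $H\cong\mu_d$ act on $\CC^j$ by scalars. If the action on $M(\Gamma,f)$ is exotic, then so is the action on $M(\Gamma\times H,f^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\Sing(f^+)=\Sing(f)\subset\PP(V)$.

For (2), define $M=M(\Gamma,f)$ and $M^+=M(\Gamma\times H,f^+)$ with the same $\calV$, $\rho$ and $\varepsilon$. Then $M=M^+\cap\PP(V)$ is a connected component of $(M^+)^H$. Suppose that a homeomorphism $\varphi:M^+\to X_{f'}$ conjugates $\Gamma\times H$ into the automorphism group of a smooth hypersurface of degree $d$. Lift a generator of $H$ to $h\in\Aut(f')$.

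The fixed component $\varphi(M)$ has positive dimension, so it equals $X_{f'}\cap\PP(E)$ for an eigenspace $E$ of $h$. It is not a projective space, since a generator of $H^2(M,\ZZ)$ has top self-intersection $\pm d$. Thus $f'|_E\neq0$, and the eigenvalue on $E$ lies in $\mu_d$. After rescaling $h$, this eigenvalue is $1$. By Lemma~\ref{lem:forms}(4), $\varphi(M)$ is a smooth hypersurface of degree $d$ in $\PP(E)$. The group $\Gamma$ acts on it by automorphisms, so the action on $M$ is algebraic. This contradicts the hypothesis.
\end{proof}

\section{Construction of Admissible Pairs}

\subsection{The Basic Form}\label{subsec:basic}

For an integer $k\geq3$, let
\[
U=\{y\in\CC^k\mid y_1+\cdots+y_k=0\},\qquad V=\CC^k\oplus U,
\]
with the standard Hermitian product. On $V$ we consider the form
\begin{equation}\label{eq:F}
F(x,y)=\sum_{i=1}^k\left(y_ix_i^m+y_i^d\right).
\end{equation}
The hypersurface $X_F$ has dimension $2k-3$. It contains the linear space $\{y=0\}\cong\PP^{k-1}$.

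\begin{lem}\label{lem:singular}
For every point $[x,y]\in\Sing(F)$, there is a number $c\neq0$ such that
\[
x_iy_i=0,\qquad x_i^m+dy_i^m=c\qquad(1\leq i\leq k).
\]
In particular, $\Sing(F)$ is finite.
\end{lem}

\begin{proof}
The derivative with respect to $x_i$ is $my_ix_i^{m-1}$, and $m\geq2$. This gives the first equation. The second says that the differential vanishes on $U$. If $c=0$, the two equations force $x=y=0$. We may therefore rescale so that $c=1$. Each pair $(x_i,y_i)$ then has only $2m$ possible values.
\end{proof}

The group $\mu_m^k$ acts diagonally on $x$ and trivially on $y$. The group $C_k$ permutes the pairs $(x_i,y_i)$ cyclically. Together they generate a unitary group $\mu_m^k:C_k$ that fixes $F$ and contains no nontrivial scalar. This group preserves the number $c$ in Lemma~\ref{lem:singular}. Consequently,
\begin{equation}\label{eq:lambda}
\gamma\in\mu_m^k:C_k,\quad[v]\in\Sing(F),\quad\gamma v=\lambda v\quad\Longrightarrow\quad\lambda^m=1.
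\end{equation}

\begin{prop}\label{prop:G-admissible}
If $k$ is a prime not dividing $d(d-1)$, then $(G_{d,k},F)$ is admissible.
\end{prop}

\begin{proof}
Let $\gamma\in G_{d,k}$ act by $\lambda$ on a vector $(x,y)$ above a singular point. If $y\neq0$, then $\lambda^k=1$, because $\gamma^k$ acts trivially on $U$. If $y=0$, then $x_1\cdots x_k\neq0$ by Lemma~\ref{lem:singular}. This monomial is invariant, so again $\lambda^k=1$. Since $\gcd(k,m)=1$, \eqref{eq:lambda} gives $\lambda=1$.
\end{proof}

\subsection{Abelian Groups}\label{subsec:abelian}

In this subsection, $k$ is the length of the vector
\[
a=(a_1,\ldots,a_k)=
\begin{cases}
(1,1,1,1,1),&d=3,\\
(2,2,2,1),&d=4,\\
(m-1,m-1,3),&d\geq5.
\end{cases}
\]
In each case, $1\leq a_i\leq m-1$ and $\sum a_i=2m+1$. Put
\[
A_d=\{t\in\mu_m^k\mid t_1^{a_1}\cdots t_k^{a_k}=1\},\qquad\chi_i(t)=t_i.
\]
The group $A_d$ is a complement to the diagonal in $\mu_m^k$, so $A_d\cong C_m^{k-1}$.

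\begin{prop}\label{prop:A-admissible}
\begin{enumerate}
\item The pair $(A_d,F)$ is admissible.
\item The characters $\chi_1,\ldots,\chi_k$ of $A_d$ are nontrivial and distinct.
\item No monomial of degree $d$ in $x_1,\ldots,x_k$ is $A_d$-invariant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t\in A_d$ act by $\lambda$ on a vector $(x,y)$ above a singular point. If $y\neq0$, then $\lambda=1$. If $y=0$, the invariant monomial $x^a$ does not vanish, so $\lambda^{2m+1}=1$. Together with \eqref{eq:lambda}, this proves (1).

A Laurent monomial $x^e$ is invariant exactly when $e\equiv ba\pmod m$ for an integer $b$. Summing the entries shows that $b\equiv\sum e_i\pmod m$. For $x_i/x_{i'}$ with $i\neq i'$, invariance would thus mean $e\equiv0$, which is false. Now let $x^e$ be an invariant monomial whose degree is congruent to $1$ modulo $m$. Then $e\equiv a$, so $e_i\geq a_i$ for all $i$. Its degree is at least $2m+1$, and hence is neither $1$ nor $d$. This proves (2) and (3).
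\end{proof}

\subsection{Cyclic Groups}\label{subsec:cyclic}

Assume that $d\geq8$ is even, so that $m\geq7$ is odd. We identify the characters of $Z_d=\mu_{m^2}$ with $\ZZ/m^2\ZZ$. Let $Z_d$ act diagonally on $\CC^7$ with the following weights:
\begin{equation}\label{eq:weights}
\begin{array}{c|ccccccc}
\text{coordinate}&x_1&x_2&x_3&x_4&y_0&y_1&y_2\\ \hline
\text{weight}&1&1+m&1+2m&2+m&0&-m&-2m
\end{array}
\end{equation}

\begin{prop}\label{prop:Z-admissible}
\begin{enumerate}
\item For a general $Z_d$-invariant form $f$ of degree $d$, the pair $(Z_d,f)$ is admissible.
\item No monomial of degree $d$ in $x_1,\ldots,x_4$ is $Z_d$-invariant.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use the stratification from the usual test for quasi-smoothness \cite[\S8]{IF00}. For a nonempty set $I$ of coordinates, let $T_I\subset\PP^6$ be the locus where exactly these coordinates are nonzero. If some invariant monomial of degree $d$ involves only coordinates in $I$, then $\Sing(f)\cap T_I=\varnothing$ by Bertini's theorem.

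Suppose that there is no such monomial. Let $N(I)$ be the set of coordinates $w\notin I$ for which some invariant monomial is the product of $w$ and a monomial of degree $m$ in $I$. On $T_I$, the derivatives $\partial f/\partial w$ with $w\in N(I)$ are independent general members of base-point-free linear systems. Hence
\begin{equation}\label{eq:bertini}
\dim(\Sing(f)\cap T_I)\leq|I|-1-|N(I)|,
\end{equation}
where a negative bound means that the set is empty.

The following monomials of degree $d$ are invariant:
\[
y_0^d,\quad y_1^2y_2^{m-1},\quad y_1^my_0,\quad y_2^my_0,\quad x_4^my_2,\quad x_i^my_1\ \ (i\leq3).
\]
In addition, let $1\leq i<i'\leq3$ and $r\in\{0,1,2\}$. Since $m$ is odd, there is $0\leq b<m$ with $b(i'-i)\equiv r-1\pmod m$. Then $x_i^{m-b}x_{i'}^by_r$ is invariant. The sets $I$ that remain to be considered are therefore covered by four cases.
\begin{itemize}
\item $y_1\in I\subset\{y_1,x_4\}$. Then $N(I)$ contains $y_0$, and also $y_2$ if $x_4\in I$.
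\item $y_2\in I\subset\{y_2,x_i\}$ with $i\leq3$. Then $N(I)$ contains $y_0$, and also $y_1$ if $x_i\in I$.
\item $I\subset\{x_i,x_4\}$ with $i\leq3$. Then $N(I)$ contains $y_1$ if $x_i\in I$, and $y_2$ if $x_4\in I$.
\item $I\subset\{x_1,\ldots,x_4\}$ contains at least two of $x_1,x_2,x_3$. Then $N(I)$ contains $y_0,y_1,y_2$.
\end{itemize}
Thus $|N(I)|\geq|I|$ unless $I=\{x_1,\ldots,x_4\}$, in which case $|N(I)|=3$. By \eqref{eq:bertini}, $\Sing(f)$ is finite, and $x_1x_4\neq0$ at each of its points. The weights of $x_1$ and $x_4$ differ by the unit $1+m$. Hence the singular points have trivial stabilizers, and $Z_d$ contains no nontrivial scalar.

(2) A monomial $x^e$ of degree $d$ has weight $d+e_4+m(e_2+2e_3+e_4)$. If this is divisible by $m$, then $e_4=m-1$ and $e_1+e_2+e_3=2$. In that case the weight is $m(1+e_2+2e_3)$ modulo $m^2$. It is nonzero because $1\leq1+e_2+2e_3\leq5<m$.
\end{proof}

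\begin{rmk}
For $A_d$ and $Z_d$, there are invariant Laurent monomials of degree $d$ in the $x_i$, but no invariant monomials. A similar gap between a lattice condition and a semigroup condition is known for weight systems of quasihomogeneous singularities; see \cite{HK12}.
\end{rmk}

\section{Obstruction Arguments}

\subsection{Abstract Groups}

\begin{prop}\label{prop:no-group}
Let $d,k,\ell,j$ be as in Theorem~\ref{thm:main}. No smooth hypersurface of degree $d$ and dimension $2k-3+j$ admits a faithful action of $G_{d,k}\times C_\ell^j$ by automorphisms.
\end{prop}

\begin{proof}
Write $G=G_{d,k}=A:C_k$ and $H=C_\ell^j$. Suppose that $G\times H\subset\Aut(X_f)$, where $f$ is a nonsingular form on a space $W$ of dimension $2k-1+j$. The order $km^{k-1}$ of $G$ is prime to $d$, so $G$ lifts to $\Aut(f)$. Let $\widetilde H\subset\Aut(f)$ be the inverse image of $H$. Its order $d\ell^j$ is prime to $m$. The commutator pairing $G\times\widetilde H\to\mu_d$ is trivial because $\gcd(|G|,d)=1$. Thus $G$ and $\widetilde H$ commute.

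Write $W=W^A\oplus J$, where $J$ is the sum of the nontrivial weight spaces of $A$. Since $\gcd(k,m)=1$, we have
\[
\widehat A=(\ZZ/m\ZZ)^k/\langle(1,\ldots,1)\rangle\cong\Bigl\{e\in(\ZZ/m\ZZ)^k\Bigm|\sum e_i=0\Bigr\}
\]
as $C_k$-modules, and only the trivial character is fixed. As $k$ is prime, all other orbits have size $k$. Therefore $\dim J=rk$ for some $r\geq1$.

\smallskip
\emph{Step 1: $W^A\neq0$, and $H$ acts faithfully on $\PP(W^A)$.}
Let $w\in J$ be an eigenvector of $A$. Since $A$ has exponent $m$, Lemma~\ref{lem:forms}(1) shows that $Df_w$ is $A$-invariant. Hence its restriction to $W^A$ is nonzero. In particular, $W^A\neq0$, and $f|_{W^A}\neq0$ by Lemma~\ref{lem:forms}(4).

Let $h\in\widetilde H$ act on $W^A$ as a scalar. This scalar lies in $\mu_d$, so after rescaling $h$ we may assume it is $1$. Let $w\in J$ be a common eigenvector of $A$ and $h$, with $hw=\lambda w$. Restricting the identity $Df_w\circ h=\lambda^{-m}Df_w$ to $W^A$ gives $\lambda^m=1$. The order of $h$ is prime to $m$, so $\lambda=1$. Such vectors span $J$, and therefore $h=1$.

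\smallskip
\emph{Step 2: $r=1$, and $f|_J=0$.}
By Step~1 and Lemma~\ref{lem:rank},
\[
j\leq\dim W^A=2k-1+j-rk.
\]
Hence $r=1$. The weights $\eta_1,\ldots,\eta_k$ of $J$ form a single $C_k$-orbit. Their product is fixed by $C_k$, so it is trivial. They generate $\widehat A$, because $A$ acts faithfully on $J$. We obtain a surjection
\[
(\ZZ/m\ZZ)^k/\langle(1,\ldots,1)\rangle\longrightarrow\widehat A,\qquad e\longmapsto\prod\eta_i^{e_i}.
\]
Both groups have order $m^{k-1}$, so this is an isomorphism.

Consider an $A$-invariant monomial of degree $d$ in eigencoordinates on $J$. By the isomorphism above, its exponents are all congruent modulo $m$. If $\nu$ is the least exponent, then
\[
k\nu+mb=m+1
\]
for some integer $b\geq0$. The case $b=0$ gives $k\mid d$, the case $b=1$ gives $k\nu=1$, and $b\geq2$ gives $\nu<0$. All three are impossible. Thus $f|_J=0$.

\smallskip
\emph{Step 3: the contradiction.}
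The $G$-module $J$ is irreducible, so $\widetilde H$ acts on it by a character $\psi$. Commutators in $\widetilde H$ are scalars that act trivially on $J$. Hence $\widetilde H$ is abelian.

For any $w\in J$, the functional $Df_w$ vanishes on $J$ by Step~2. It satisfies $Df_w\circ h=\psi(h)^{-m}Df_w$ for all $h\in\widetilde H$. By Lemma~\ref{lem:forms}(2), the $\psi^{-m}$-eigenspace of $\widetilde H$ in $W^A$ has dimension at least $k$. But $\dim W^A=k-1+j$. It follows that $j\geq1$ and that $W^A$ is the sum of at most $j$ eigenspaces of $\widetilde H$. By Step~1, $C_\ell^j$ then embeds in a torus of dimension at most $j-1$. This is impossible.
\end{proof}

\subsection{Abelian Actions}

\begin{prop}\label{prop:A-exotic}
The action of $A_d$ on $M(A_d,F)$ is exotic.
\end{prop}

\begin{proof}
We use the notation of \S\ref{subsec:abelian}, and write $A=A_d$ and $M=M(A,F)$. By \eqref{eq:fixed} and Proposition~\ref{prop:A-admissible}(2), the set $M^A$ consists of one point of each weight $\chi_i$, together with the locus $Y=M\cap\PP(U)$ of trivial weight.

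The derivatives $\partial F/\partial x_i$ vanish on $U$, so $\Sing(F|_U)\subset\Sing(F)$. Lemma~\ref{lem:smoothing} therefore applies to the restrictions to $U$ of $F$ and of the section \eqref{eq:section}. For small $\varepsilon$, it shows that $Y$ is diffeomorphic to a smooth hypersurface of degree $d$ in $\PP^{k-2}$. This is a cubic surface if $d=3$, a plane quartic if $d=4$, and a set of $d$ points if $d\geq5$. In no case is $Y$ homeomorphic to a projective space.

Suppose that $\varphi:M\to X_f\subset\PP(W)$ is an equivariant homeomorphism onto a smooth hypersurface of degree $d$ on which $A$ acts by automorphisms. Lift $A$ to $\Aut(f)$, and let $\psi$ and $\delta$ be as in Lemma~\ref{lem:weights}. Then $\varphi(Y)$ is the set of fixed points of weight $\psi$. It is not a projective space, so \eqref{eq:fixed} forces $\psi=1$.

Hence $W$ contains a subspace $E$ of dimension $k$ with weights $\chi_1^\delta,\ldots,\chi_k^\delta$. Inverting all weights does not change which monomials are invariant. By Proposition~\ref{prop:A-admissible}(3), $f|_E=0$. Since $\dim W=2k-1$, this contradicts Lemma~\ref{lem:forms}(3).
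\end{proof}

\subsection{Cyclic Actions}

\begin{prop}\label{prop:Z-exotic}
For $(Z_d,f)$ as in Proposition~\ref{prop:Z-admissible}, the action on $M(Z_d,f)$ is exotic.
\end{prop}

\begin{proof}
Write $Z=Z_d$ and $M=M(Z,f)$. The seven weights in \eqref{eq:weights} are distinct, and $y_0^d$ occurs in $f$. Thus $M^Z$ consists of the six coordinate points of nonzero weight.

Suppose that $M$ is equivariantly homeomorphic to a smooth hypersurface $X_{f'}\subset\PP(W)$ of degree $d$, with $Z\subset\Aut(f')$. We apply Lemma~\ref{lem:weights}. After composing the action on $W$ with inversion if necessary, the six fixed points of $X_{f'}$ have weights
\begin{equation}\label{eq:shifted}
t-m,\ \ t-2m;\qquad t+1,\ \ t+1+m,\ \ t+1+2m;\qquad t+2+m
\end{equation}
for some $t\in\ZZ/m^2\ZZ$. None of them is zero, because the first term of \eqref{eq:fixed} cannot be a single point. By \eqref{eq:fixed}, these are exactly the nonzero weights of $W$.

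By Lemma~\ref{lem:forms}(1), the set of weights of $W$ is stable under multiplication by $-m$. The three groups in \eqref{eq:shifted} have residues $t$, $t+1$ and $t+2$ modulo $m$. Each nonzero residue $r$ among these produces a nonzero weight $-mr$, and distinct residues produce distinct weights. So at least two of the weights \eqref{eq:shifted} are divisible by $m$. It follows that $t\equiv-1$ or $t\equiv0\pmod m$.

If $t\equiv-1$, then $m$ and $-m$ both belong to the second group. As $m\geq7$, they must be its two outer terms. Its middle term is then zero, which we have excluded. Therefore $t\equiv0\pmod m$, and
\[
\{t-m,t-2m\}=\{-m,-2m\}.
\]
Adding the elements on each side gives $2t=0$. Since $m$ is odd, $t=0$.

Thus $W$ contains a four-dimensional subspace with the weights of $x_1,\ldots,x_4$. The form $f'$ vanishes on it by Proposition~\ref{prop:Z-admissible}(2). Since $\dim W=7$, this contradicts Lemma~\ref{lem:forms}(3).
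\end{proof}

\section{Results and Examples}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(G_{d,k},F)$ is admissible by Proposition~\ref{prop:G-admissible}. If $j\geq1$, then $(G_{d,k}\times\mu_\ell^j,F^+)$ is admissible by Lemma~\ref{lem:suspension}(1). In either case, Proposition~\ref{prop:action} gives a faithful symplectic action on $X_{2k-3+j,d}$. The second assertion is Proposition~\ref{prop:no-group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Propositions~\ref{prop:action}, \ref{prop:A-admissible} and \ref{prop:A-exotic} give an exotic symplectic action of $A_d$ in dimension $7$ for $d=3$, in dimension $5$ for $d=4$, and in dimension $3$ for $d\geq5$. Lemma~\ref{lem:suspension} gives an exotic action of $A_d\times\mu_d$ in every higher dimension. This proves (1).

For even $d\geq8$, Propositions~\ref{prop:action}, \ref{prop:Z-admissible} and \ref{prop:Z-exotic} give an exotic action of the cyclic group $Z_d$ in dimension $5$. In higher dimensions, Lemma~\ref{lem:suspension} gives one of $Z_d\times\mu_d$, which is cyclic of order $d(d-1)^2$. This proves (2).
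\end{proof}

\subsection{Cubic hypersurfaces}

For cubics, a theorem of Fujita excludes all compatible complex structures.

\begin{cor}\label{cor:cubic}
For every $n\geq7$, the group $(C_2^4:C_5)\times C_3^{n-7}$ acts symplectically on $X_{n,3}$ without preserving any integrable complex structure compatible with $\omega$.
\end{cor}

\begin{proof}
Take the action from Theorem~\ref{thm:main}, and suppose that it preserves such a complex structure. The hyperplane class $h$ is an integral K\"ahler class, so it is the class of an ample line bundle $L$ with $L^n=3$. Compatible almost complex structures form a connected space, so $c_1=(n-1)h$. Since $b_1=0$, the anticanonical bundle is $L^{\otimes(n-1)}$.

By \cite{Fuj80}, a polarized manifold with these two properties is a cubic hypersurface in $\PP^{n+1}$. This contradicts Proposition~\ref{prop:no-group}.
\end{proof}

In the smallest example, no single element of the group detects the obstruction.

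\begin{prop}\label{prop:elements}
Consider the action of $G_{3,5}=C_2^4:C_5$ on $M(G_{3,5},F)$. Each element of $G_{3,5}$ is conjugate, by a symplectomorphism, to an automorphism of a smooth cubic sevenfold.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smoothing}(3), it suffices to find for each element an invariant cubic form with no zero on $\Sing(F)$. Normalize $c=1$ in Lemma~\ref{lem:singular}. Each pair $(x_i,y_i)$ is then $(\pm1,0)$ or $(0,\pm1/\sqrt3)$.

An element of $C_2^4$ changes the signs of an even number of the five coordinates $x_i$. It therefore fixes some $x_i$, and we take $x_i^3+y_i^3$. Every other element is conjugate to an element of $C_5$, for which we take $(x_1+\cdots+x_5)^3$. Indeed, the relation $\sum y_i=0$ forces an even number of the $y_i$ to be nonzero. Hence $\sum x_i$ is a sum of an odd number of signs, and does not vanish.
\end{proof}

\subsection{The quintic threefold}

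For $(d,k)=(5,3)$, the group $G_{5,3}=C_4^2:C_3$ has order $48$. The singular quintic is
\[
y_1x_1^4+y_2x_2^4+y_3x_3^4+y_1^5+y_2^5+y_3^5=0,\qquad y_1+y_2+y_3=0.
\]
It contains the plane $\{y=0\}$. Its singular points on this plane are the $16$ solutions of $x_1^4=x_2^4=x_3^4$, and $C_4^2$ permutes them simply transitively. They form a complete intersection of two plane quartics. By the Cayley--Bacharach theorem, they fail to impose independent conditions on quintics, as Remark~\ref{rmk:independent} requires. Theorem~\ref{thm:main} shows that the list of Oguiso--Yu \cite{OY19} does not contain all finite groups of symplectomorphisms of the quintic threefold.

\subsection{Table of examples}

Table~\ref{table:main} gives the examples of degree at most $8$. The column ``$k$'' records the least prime not dividing $d(d-1)$. The column ``new groups'' gives the dimensions covered by Theorem~\ref{thm:main} for this prime. The column ``exotic actions'' gives the dimensions covered by Theorem~\ref{thm:abelian}(1). We do not claim that either range is optimal.

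\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$&$k$&$G_{d,k}$&order&new groups&exotic actions\\ \hline
$3$&$5$&$C_2^4:C_5$&$80$&$n\geq7$&$n\geq7$\\ \hline
$4$&$5$&$C_3^4:C_5$&$405$&$n\geq7$&$n\geq5$\\ \hline
$5$&$3$&$C_4^2:C_3$&$48$&$n\geq3$&$n\geq3$\\ \hline
$6$&$7$&$C_5^6:C_7$&$109375$&$n\geq11$&$n\geq3$\\ \hline
$7$&$5$&$C_6^4:C_5$&$6480$&$n\geq7$&$n\geq3$\\ \hline
$8$&$3$&$C_7^2:C_3$&$147$&$n\geq3$&$n\geq3$\\ \hline
\end{tabular}
\medskip
\caption{Non-algebraic symplectic symmetries of $X_{n,d}$ in small degree}
\label{table:main}
\end{table}

\end{document}
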